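# Optimal rates of active learning for every class and every distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the label complexity of noisy active learning for every VC class and every fixed marginal distribution, up to the VC dimension and logarithmic factors. One quantity, a noisy splitting index, gives both the upper and the lower bounds. It covers every margin condition, including Massart and Tsybakov noise, as well as agnostic noise and, for proper learners, Hanneke's diameter condition.

One proper learner, which knows neither the marginal nor the noise, attains these bounds simultaneously. For agnostic learning of a finite class we obtain a polynomial-time competitive algorithm for error OPT + ε, with ε arbitrarily small relative to OPT. Applications include a proper learner with the optimal first-order agnostic rate, up to logarithms, and a new minimax exponent for halfspaces.

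## 1. Introduction

Hanneke [H11] bounded the rates of noise-adaptive active learning in terms of the disagreement coefficient. These rates are nearly optimal when the coefficient is bounded, but can be far from optimal otherwise. The underlying question remained: for a given class, marginal and noise condition, what is the best rate, and can one algorithm always attain it?

**Best previous results.** Write $d$ for the VC dimension, $\nu$ for the best error in the class, and $\varepsilon$ for the target excess error.

- *No noise.* Dasgupta's splitting index [D05] characterizes the label complexity for a fixed marginal, up to $d$ and logarithms. See [BH12, H14] for refinements and extensions to bounded noise.
- *Worst-case marginal.* Hanneke and Yang [HY15] gave nearly matching bounds for several noise models. Hanneke [H25] obtained the sharp agnostic leading term $d\nu^2/\varepsilon^2$, with an improper learner. Hanneke and Yang left open "the important problem of characterizing the minimax label complexity of active learning in the general case for an arbitrary fixed marginal distribution."
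- *Fixed marginal with noise.* Matching bounds are known in special cases, such as thresholds and homogeneous halfspaces [CN08, BL13, WS16]. The general upper bounds [ZC14, KZJJ21] are not always tight. Price and Zhou [PZ23] gave a polynomial-time algorithm that is competitive with the optimal one, but only for $\varepsilon\ge C\nu$ and known $\nu$. This excludes the regime $\varepsilon\to0$, which determines rates of convergence.

**What is new.** We solve the fixed-marginal problem with noise to the precision known without noise. We lose a factor $d\cdot\mathrm{polylog}$ in labels and a constant factor in accuracy. We also show that, to this precision, knowing the marginal and the noise model gives a learner no advantage. Section 9 lists what remains open.

**Ideas used.** Our index extends Dasgupta's and is related to query by committee [FSST97]. Lemma 9 adapts the information-ratio and exploration-by-optimization method [RV14, LG21, FRSS22, CR25]. The lower bound uses a reference model, as in [FKQR21], and Lemma 11 builds on the two-point argument of [K06].

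Several further steps are needed here. Excess error depends on the unknown noise and can be negative. Confidence must be amplified at a cost bounded by the index itself. Finally, the unknown model ranges over an infinite-dimensional family. The key to this last step is Lemma 10, which shows that the convex hull of all easy margin conditions is still easy.

## 2. Definitions and results

Let $P$ be a probability measure on $\mathcal X$, and write $P\phi=\int\phi\,dP$. Let $H$ be a class of $\pm1$-valued functions with VC dimension at most $d$, where $d\geq1$. We make the usual measurability assumptions. Labels are described by the regression function $\eta(x)=\mathbb E[Y\mid X=x]\in[-1,1]$. Put
$$\rho(f,g)=P(f\ne g),\qquad \mathrm{er}_\eta(f)=\tfrac12(1-P[\eta f]),\qquad L_\eta(f)=\mathrm{er}_\eta(f)-\inf_{h\in H}\mathrm{er}_\eta(h).$$
Note that $|L_\eta(f)-L_{\eta'}(f)|\le P|\eta-\eta'|$.

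A learner sees $m$ independent unlabeled points, requests some labels adaptively, and outputs a classifier. It is *proper* if only outputs in $H$ are allowed, and *improper* if all classifiers are allowed. We mark the two cases by superscripts $p$ and $i$.

For a set $M$ of regression functions, $\Lambda_m(M,\varepsilon)$ is the least number of labels with which a learner that knows $P$ and $M$ achieves $L_\eta\le\varepsilon$ with probability at least $3/4$ for every $\eta\in M$.

Fix a resolution $\tau\in(0,1/4]$ and a confidence parameter $\delta\in(0,1/4]$. As in [D05], $\tau$ enters the label bounds only logarithmically. For a label budget $n$, put $\ell=\log(n/(\tau\delta))$. The letter $C$ denotes universal constants.

### The standard noise models

**Margin models.** For any $\psi:[0,1]\to[0,\infty)$, let
$$\Gamma_\psi=\{\gamma:\mathcal X\to[0,1]\ :\ P[(t-\gamma)_+]\le\psi(t)\text{ for all }t\in[0,1]\},$$
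and let $\mathrm{MG}(\psi)=\{\gamma h:\gamma\in\Gamma_\psi,\ h\in H\}$. This includes:

- the realizable case, $\psi=0$;
- Massart noise, $\psi(t)=(t-\gamma_0)_+$;
- Bayes classifier in $H$ with error at most $\nu$, $\psi=2\nu$;
- Tsybakov noise $\mathrm{TN}(a,\kappa)$ for $\kappa>1$, $\psi(t)=at^{\kappa/(\kappa-1)}$. Up to the constant, this says that $P(|\eta|\le t)\le a't^{1/(\kappa-1)}$.

For $\eta=\gamma h$ we have $L_\eta(f)=\rho_\gamma(f,h)$, where $\rho_\gamma(f,h):=P[\gamma\mathbf 1(f\ne h)]$.

**Agnostic noise.** $\mathrm{AG}(\nu)=\{\eta:\inf_H\mathrm{er}_\eta\le\nu\}$.

**The diameter condition.** For $\mu,\kappa\ge1$, $\mathrm{DM}(\mu,\kappa)$ consists of those $\eta$ for which $\{h\in H:L_\eta(h)\le t\}$ has $\rho$-diameter at most $\mu t^{1/\kappa}$ for all $t\ge\tau$. This is Condition 1 of [H11], imposed down to resolution $\tau$.

For $M=\mathrm{DM}(\mu,\kappa)$, let $M^+=\mathrm{DM}(12\mu,\kappa)$. For all other standard models, let $M^+=M$.

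### The index

A *committee* on $M$ is a finitely supported distribution $\Pi$ on $M$. Put
$$v_\Pi(x)=\operatorname{Var}_{\eta\sim\Pi}\big(\arcsin\eta(x)\big).$$
The committee is

- *$s$-quiet* if $P(v_\Pi>1/s)\le\tau$;
- *$\varepsilon$-divided* if $\Pi\{\eta:L_\eta(f)\le\varepsilon\}\le1/2$ for every allowed output $f$.

So a single label rarely tells the members of a quiet committee apart, and no output satisfies a majority of a divided one. The **noisy splitting index** is
$$S(M,\varepsilon)=\sup\big(\{1\}\cup\{s:\text{some committee on }M\text{ is }s\text{-quiet and }\varepsilon\text{-divided}\}\big).$$
Clearly $S^i\le S^p$.

*Convention.* Without a superscript, $S$ and $\Lambda$ refer to improper learners for margin models, and to proper learners for AG and DM.

**Theorem 1 (characterization).**

(a) For every set $M$, either type of learner, and $m\le1/(20\tau)$,
$$S(M,\varepsilon)\le1+500\,\Lambda_m(M,\varepsilon).$$

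(b) There is a proper learner, given $H,P,n,\tau,\delta$, with the following property. For every standard model $M$, every $\eta\in M$ and every $\varepsilon\ge\tau$, if
$$n\ge Cd\,\ell^C\,S(M^+,\varepsilon),$$
then its output has $L_\eta\le C\varepsilon$ with probability at least $1-\delta$. It uses at most $n$ labels and, in expectation, at most $2n/\tau$ unlabeled points.

(c) An improper learner with the same inputs has the same guarantee for all $M=\mathrm{AG}(\nu)$ when
$$n\ge C\ell^C\big(d\,S^i(M,\varepsilon)+\nu^2/\varepsilon^2\big).$$
The last term can be omitted if two members of $H$ are at a distance in $[\nu,2\nu]$.

For margin models the index has a geometric form. For a finitely supported distribution $\lambda$ on $H$, let $q_\lambda(x)=\Pr_{h,h'\sim\lambda}(h(x)\ne h'(x))$. Let $\sigma(\psi,\varepsilon)$ be the supremum of $1$ and all $s$ for which some $\gamma\in\Gamma_\psi$ and some $\lambda$ satisfy
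$$P(\gamma^2q_\lambda>1/s)\le\tau,\qquad \lambda\{h:\rho_\gamma(f,h)\le\varepsilon\}\le\tfrac12\ \text{ for every classifier }f.$$

**Theorem 2 (geometric form).** For $M=\mathrm{MG}(\psi)$ and $\sigma=\sigma(\psi,\varepsilon)$,
$$\sigma\le5S^i(M,\varepsilon),\qquad S^p(M,100\varepsilon)\le C\sigma\log^4(2\sigma).$$

**Theorem 3 (one learner for every distribution).** There is a proper learner, given only $H,n,\tau,\delta$ and using at most $n$ labels, with the following property. For every $P$, every standard model $M$, every $\eta\in M$, every $\varepsilon\ge\tau$ and every $m\le1/(20\tau)$, if
$$n\ge Cd\,\ell^C\big(1+\Lambda_m(M^{++},\varepsilon)\big),$$
then its output has $L_\eta\le C\varepsilon$ with probability at least $1-\delta$. For fixed $d$, its unlabeled sample size is polynomial in $n/(\tau\delta)$.

For example, if the Bayes classifier is in $H$, take $\psi(t)=P[(t-|\eta|)_+]$. The learner then competes with the best algorithm designed for the true marginal and for noise no worse than the true noise.

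**Theorem 4 (polynomial time).** Suppose $\mathcal X$ is finite and $H,P$ are given as tables. The guarantee of Theorem 1(b) for all the models $\mathrm{AG}(\nu)$ is attained in time polynomial in $|\mathcal X|,|H|,n,1/\tau$ and $\log(1/\delta)$.

### Consequences

**Corollary 5.** A proper learner given only $H,n,\delta$ achieves, on every distribution and with probability at least $1-\delta$,
$$L_\eta\le C\log^C(n/\delta)\Big(\nu\sqrt{d/n}+d/n\Big),\qquad \nu=\inf_H\mathrm{er}_\eta.$$

Up to logarithms, this is the leading term of [H25], now with a proper learner. The next result removes the restriction on the pool size in the main noisy models.

**Corollary 6.** Let $30\tau\le\varepsilon\le1$. For either type of learner,
$$S(\mathrm{AG}(\nu),2\varepsilon)\le1+500\Lambda_\infty(\mathrm{AG}(\nu+\tau),\varepsilon),$$
$$S(\mathrm{DM}(\mu,\kappa),2\varepsilon)\le1+500\Lambda_\infty(\mathrm{DM}(2\mu,\kappa),\varepsilon).$$
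If also $\kappa>1$ and $\tau\le\varepsilon^{1/(\kappa-1)}$, then
$$S(\mathrm{TN}(a,\kappa),2\varepsilon)\le C\big(1+\Lambda_\infty(\mathrm{TN}(a+1,\kappa),\varepsilon)\big).$$
These bounds hold even for learners that may query arbitrary points repeatedly.

Thus Theorem 4 removes both restrictions in [PZ23], at a polylogarithmic cost. The index also determines rates that the earlier general bounds do not.

**Corollary 7.** Fix $k\ge2$, $a\ge1$ and $1<\kappa<2$. For affine halfspaces under the uniform distribution on the unit ball of $\mathbb R^k$,
$$\Lambda_\infty(\mathrm{TN}(a,\kappa),\varepsilon)=\widetilde\Theta\Big(\varepsilon^{-\frac{k+4\kappa-5}{k+2\kappa-1}}\Big).$$

For $k=2$ and $\kappa=3/2$ the exponent is $3/4$. The general lower bound of [H11] gives $2/3$, and the disagreement bound [H14] gives $8/9$.

## 3. Preliminaries and the lower bound

By Jensen's inequality, $\Gamma_\psi$ is closed under averaging over the cells of a finite partition. It is also closed under increasing $\gamma$ pointwise within $[0,1]$.

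**Lemma 8 (repair).**

(i) If $c\in H$ and $\mathrm{er}_\eta(c)\le\nu+z$, there is $\eta^\circ$ with $\mathrm{er}_{\eta^\circ}(c)\le\nu$, $L_{\eta^\circ}(c)\le L_\eta(c)$ and $P|\eta-\eta^\circ|\le2z$.

(ii) If $\gamma\in\Gamma_{\psi+z^2}$ with $0<z<1$, there is $\gamma^\circ\in\Gamma_\psi$ with $P|\gamma-\gamma^\circ|\le2z$.

*Proof.* (i) Take $\eta^\circ=(1-w)\eta+wc$, with the least $w\geq0$ such that $(1-w)\mathrm{er}_\eta(c)\le\nu$. Then $P|\eta-\eta^\circ|=2w\,\mathrm{er}_\eta(c)\le2z$. Also, $L_\eta(c)$ is convex in $\eta$ and vanishes at $\eta=c$.

(ii) Choose $u$ with $P(\gamma<u)\le z\le P(\gamma\le u)$. Put $\gamma^\circ=1$ on $\{\gamma<u\}$, and $\gamma^\circ=\min(1,\gamma+z)$ elsewhere. Then $P|\gamma-\gamma^\circ|\le 2z$. Let $t\in[0,1]$. If $t\le u+z$, then $(t-\gamma^\circ)_+=0$. Otherwise $(t-\gamma)_+$ has decreased by at least $z$ on $\{\gamma\le u\}$, so its integral has decreased by at least $z^2$. ∎

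Write $\vartheta=\arcsin\eta$. The Bhattacharyya coefficient $\mathrm{BC}=\sum_y\sqrt{p(y)p'(y)}$ of two labels with means $\sin\vartheta$ and $\sin\vartheta'$ equals $\cos((\vartheta-\vartheta')/2)$. Hence
$$1-\mathrm{BC}\le(\vartheta-\vartheta')^2/8,\qquad \mathrm{KL}\ge-2\log\mathrm{BC}\ge(\vartheta-\vartheta')^2/4.\tag{1}$$

**Proof of Theorem 1(a).** Let $\Pi$ be $s$-quiet and $\varepsilon$-divided. We show that even success probability $0.7$ requires $n\ge s/500$.

Let $\bar{\mathbb P}$ be the law of the learner's run under the reference function $\sin(\mathbb E_\Pi\vartheta)$. For a member $\eta$, let $b_\eta(x)$ be one minus the Bhattacharyya coefficient between $\eta$ and the reference at $x$. Let $Z_\eta$ be the sum of $b_\eta$ over the queried points.

The pool misses $\{v_\Pi>1/s\}$ with probability at least $0.95$. On this event, (1) gives $\mathbb E_\Pi Z_\eta\le n/(8s)$. By Markov's inequality,
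$$\mathbb E_\Pi\bar{\mathbb P}(Z_\eta>1/200)\le0.05+25n/s.$$

Fix $\eta$, and halt the learner just before any query that would take the running sum above $1/200$. Condition on the pool and the random seed. The laws of the halted transcript under $\eta$ and under the reference have Bhattacharyya coefficient at least $1-1/200$. This follows by induction on the query tree: if the remaining allowance is $z$ and the next query costs $b$, the coefficient is at least $(1-b)(1-(z-b))\ge1-z$.

The total variation distance between these laws is therefore at most $\sqrt{2/200}=0.1$. Consequently
$$\mathbb P_\eta(L_\eta(\hat f)>\varepsilon)\ge\bar{\mathbb P}(L_\eta(\hat f)>\varepsilon)-\bar{\mathbb P}(Z_\eta>1/200)-0.1.$$
Average over $\Pi$. Since $\Pi$ is divided, the right side averages to at least $0.35-25n/s$. This must be at most $0.3$. ∎

If $v_\Pi\le1/s$ everywhere, the same proof applies with an unlimited pool or with arbitrary queries.

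## 4. Learning when quiet committees are undivided

Against a known committee, the learner can either make an informative query or name an output that is often good. A minimax argument removes the need to know the committee.

**Lemma 9.** Let $\varepsilon\ge\tau$, and let $\mathcal N\subseteq H$ be finite. For each $c\in\mathcal N$, let $K_c$ be a nonempty convex set of regression functions with $L_\eta(c)\le\varepsilon$ on $K_c$. Suppose no $s$-quiet committee on $\bigcup_cK_c$ is $\varepsilon$-divided, and let $T\ge64s\log(e|\mathcal N|)$.

There is a procedure that queries $T$ fresh points, each drawn from a density at most $1/\tau$ with respect to $P$, and returns a distribution $p$ on allowed outputs. If the true $\eta$ satisfies $P|\eta-\eta^\circ|\le\tau/(2T)$ for some $\eta^\circ\in\bigcup_cK_c$, then with probability at least $1/4$,
$$\mathbb E_{f\sim p}(4\varepsilon-L_\eta(f))_+\ge\varepsilon/16.$$

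*Proof.* For $\eta\in K_c$, define the gain
$$G(f;c,\eta)=\Big(2-\frac{\mathrm{er}_\eta(f)-\mathrm{er}_\eta(c)}{\varepsilon}\Big)_+.$$
It is at least $1$ when $L_\eta(f)\le\varepsilon$. It always satisfies $\varepsilon G\le(3\varepsilon-L_\eta(f))_+$.

The procedure maintains a positive probability vector $\lambda$ on $\mathcal N$, initially uniform. An *action* $\alpha=(A,\varphi,f)$ consists of:

- a set $A$ with $P(A)\ge\tau$;
- a finite-valued map $\varphi$ from pairs $(x,y)$ to probability vectors on $\mathcal N$;
- an allowed output $f$.

Playing it means querying $X\sim P(\cdot\mid A)$ and replacing $\lambda$ by $\lambda'=(\lambda+\varphi(X,Y))/2$. Its payoff is
$$U_\alpha(c,\eta)=\mathbb E_\eta\log\frac{\lambda'(c)}{\lambda(c)}+\frac{G(f;c,\eta)}{4s}.$$

*Step 1: a response to each committee.* We claim that for every probability vector $w$ and all $\eta_c\in K_c$,
$$\sup_\alpha\sum_cw_cU_\alpha(c,\eta_c)\ge\frac1{8s}.\tag{2}$$

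Let $\Pi=\sum_cw_c\delta_{\eta_c}$. Take $\varphi$ to be the posterior of $c\sim w$ given $(X,Y)$. It can be approximated uniformly by finite-valued maps, which suffices for (2). Since $\lambda'\ge\sqrt{\lambda\varphi}$, the logarithmic term averages to at least
$$\tfrac12\big(\mathrm{KL}(w\|\lambda)+I(c;Y\mid X)\big)\ge\tfrac18P[v_\Pi\mid A].$$
Here we used (1) and the fact that the variance is the least mean squared deviation from a constant.

If $\Pi$ is not $s$-quiet, take $A=\{v_\Pi>1/s\}$. If it is $s$-quiet, it is undivided, so some $f$ has average gain at least $1/2$, and we take $A=\mathcal X$. In both cases (2) holds.

*Step 2: one mixed action for all members.* Let $\Theta$ be the closure of the convex set of all tuples $(w_c,w_c\eta_c)_c$ in $(\mathbb R\times L^2(P))^{\mathcal N}$. It is weakly compact. The average payoffs in (2) are convex and weakly continuous functions of the tuple. They are also Lipschitz uniformly in $\alpha$, because $1/2\le\lambda'(c)/\lambda(c)\le1/\lambda(c)$. So (2) extends to $\Theta$.

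Fan's minimax theorem [F53] says that, for continuous convex functions on a compact convex set, the minimum over the set can be exchanged with the supremum over finite mixtures of the functions. It gives a finite mixture of actions with
$$\mathbb E_\alpha U_\alpha(c,\eta)\ge\frac1{16s}\qquad\text{for all }c\in\mathcal N,\ \eta\in K_c.\tag{3}$$
Play such a mixture in each round. Let $p_t$ be the law of its component $f$ in round $t$, and return $p=T^{-1}\sum_tp_t$.

*Step 3: analysis.* First suppose $\eta\in K_c$. Put $G_t=\mathbb E_{f\sim p_t}G(f;c,\eta)$, which is determined before round $t$. By (3), the conditional drift of $\log\lambda(c)$ in that round is at least $(1-4G_t)/(16s)$.

Let $T'$ be the largest $t\in\{0,\dots,T\}$ with $G_1+\dots+G_t\le T/16$. The event $\{T'\ge t\}$ is determined before round $t$. Summing the drifts and using $\lambda(c)\le1$ gives
$$\log|\mathcal N|\ge(\mathbb ET'-T/4)/(16s).$$
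Thus $\mathbb ET'\le T/2$, so $T'<T$ with probability at least $1/2$. On that event, $\mathbb E_p(3\varepsilon-L_\eta)_+\ge\varepsilon/16$.

In general, couple the runs under $\eta$ and $\eta^\circ$. Each query separates them with probability at most $P|\eta-\eta^\circ|/(2\tau)\le1/(4T)$. Since also $|L_\eta-L_{\eta^\circ}|\le\varepsilon$, the lemma follows. ∎

## 5. All margin conditions at once

**Lemma 10.** Let $s>1$. Let $J$ be the least positive integer with $4^J\ge100J^2s$, and put $s'=800J^4s$. Let $\Gamma^*$ be the convex hull of all the sets $\Gamma_\psi$ with $\sigma(\psi,\varepsilon)<s$. For every $s'$-quiet committee $\Pi$ on $\{\gamma h:\gamma\in\Gamma^*,h\in H\}$, there is $g\in H$ with
$$\Pi\{L_\eta(g)\le100\varepsilon\}>1/2.$$

*Proof.* Let $(\gamma,h)$ and $(\gamma',h')$ be independent members of $\Pi$. Put $s_1=100J^2s$ and $E=\{v_\Pi>1/s'\}$. Define, as functions of $x$,
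$$q_0=\Pr(h\ne h'),\qquad \bar\gamma=\mathbb E\gamma.$$
Outside $E$,
$$\mathbb E[(\gamma+\gamma')^2\mathbf 1(h\ne h')]\le\mathbb E(\eta-\eta')^2\le2/s'.\tag{4}$$
Given $h(x)\ne h'(x)$, the mean of $\gamma+\gamma'$ is the sum of the two conditional means of $\gamma$ given $h(x)=\pm1$. This sum is at least $\bar\gamma$. Therefore, outside $E$,
$$q_0\bar\gamma^2\le2/s'.\tag{5}$$

*Step 1: find one easy margin condition.* Put $\gamma_0=\min\{1,(s_1q_0)^{-1/2}\}$ outside $E$, and $\gamma_0=1$ on $E$. Then $2^{-J}\le\gamma_0\le1$. Partition $\mathcal X$ into $\{\gamma_0=1\}$ and the sets $A_i=\{2^{-i}\le\gamma_0<2^{1-i}\}$ for $1\le i\le J$, omitting null cells.

On $A_i$, (5) gives $\bar\gamma\le\gamma_0/(2J)\le2^{-i}/J$. So the linear functional $\phi\mapsto\sum_i2^iP[\phi\mid A_i]$ is at most $1$ at $\bar\gamma\in\Gamma^*$. It is therefore at most $1$ at some $\tilde\gamma\in\Gamma_\psi$ with $\sigma(\psi,\varepsilon)<s$. The cell averages of $\tilde\gamma$ are pointwise at most $\gamma_0$. Hence $\gamma_0\in\Gamma_\psi$.

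*Step 2: trim the committee.* We construct sets of members $V_0\supseteq\dots\supseteq V_{2J}$, starting from the whole committee. Given $V_j$, put
$$q_j(x)=\Pr(\text{both members lie in }V_j,\ h(x)\ne h'(x)).$$
Define $\gamma_j$ from $q_j$ as in Step 1. Since $\gamma_j\ge\gamma_0$, we have $\gamma_j\in\Gamma_\psi$. We will ensure that
$$\Pi(V_j\setminus V_{j+1})\le\frac1{20J},\qquad \rho_{\gamma_j}(h,h')\le6\varepsilon\ \text{ on }V_{j+1}.\tag{6}$$
In particular, $\Pi(V_j)\ge0.9$ throughout.

Let $\lambda$ be any distribution on $V_j$ with density at most $10J$ with respect to $\Pi$. Then $q_\lambda\le100J^2q_j$, so $\gamma_j^2q_\lambda\le1/s$ outside $E$. Since $\sigma(\psi,\varepsilon)<s$, some $\rho_{\gamma_j}$-ball of radius $\varepsilon$ has $\lambda$-mass greater than $1/2$.

Apply this first to $\Pi(\cdot\mid V_j)$, obtaining a center $f$. Let $V_{j+1}$ consist of the members of $V_j$ within $3\varepsilon$ of $f$.

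Suppose the remainder had mass greater than $1/(20J)$. Mix equally the conditional distribution on the remainder and the conditional distribution on the members of $V_j$ within $\varepsilon$ of $f$. The mixture has density at most $10J$. No ball of radius $\varepsilon$ meets both parts, so none has mass greater than $1/2$. This is a contradiction, and (6) follows.

*Step 3: bound the excess error.* By (6), $P[\gamma_jq_{j+1}]\le6\varepsilon$ for $0\le j<2J$.

At each $x$, the sequence $\gamma_j$ is nondecreasing within $[2^{-J},1]$. So $\gamma_{j+1}\le2\gamma_j$ for at least $J$ indices. The sequence $\gamma_jq_j$ is nonincreasing, since it equals $\min\{q_j,\sqrt{q_j/s_1}\}$ outside $E$ and $q_j$ on $E$. Therefore
$$J\gamma_{2J}q_{2J}\le2\sum_{j<2J}\gamma_jq_{j+1},\qquad\text{and so}\qquad P[\gamma_{2J}q_{2J}]\le24\varepsilon.$$
By $\gamma\le1$, Cauchy–Schwarz and (4), at every $x$,
$$\mathbb E[\gamma\mathbf 1(h\ne h');\text{ both in }V_{2J}]\le\gamma_{2J}q_{2J}.$$
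Integrating gives $\mathbb E[L_\eta(h');\text{ both in }V_{2J}]\le24\varepsilon$. Hence some $g\in H$ has $\mathbb E[L_\eta(g);V_{2J}]\le27\varepsilon$. By Markov's inequality, $\Pi\{L_\eta(g)\le100\varepsilon\}\ge0.9-0.27>1/2$. ∎

**Proof of Theorem 2.** For fixed $\gamma$ and $h\sim\lambda$, the committee $\gamma h$ has $v_\Pi=2q_\lambda\arcsin^2\gamma\le5\gamma^2q_\lambda$. This gives the first inequality. Lemma 10 with $s=2\sigma$ gives the second. ∎

## 6. Selection and the upper bounds

Lemma 9 produces candidates, from which we must select. The next lemma shows that a pair of hypotheses that is expensive to compare would itself force a large index.

**Lemma 11.** Let $M$ be standard, $\eta\in M$ and $\varepsilon\ge\tau$. For all $f,g\in H$,
$$\rho(f,g)\le\sqrt{3S^i(M^+,\varepsilon)}\,\big(L_\eta(f)+L_\eta(g)+3\varepsilon\big).$$

*Proof.* Put $D=\{f\ne g\}$, $\rho=P(D)$ and $t=L_\eta(f)+L_\eta(g)+3\varepsilon$. We may assume $\beta=t/\rho<1$. Let $\gamma^\circ=\beta$ on $D$ and $\gamma^\circ=1$ elsewhere.

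Consider the uniform committee on $\gamma^\circ f$ and $\gamma^\circ g$. The two excess errors of any classifier sum to at least $t>2\varepsilon$, so this committee is divided. Its variance is at most $\arcsin^2\beta\le3\beta^2$ everywhere. It remains to check that both members lie in $M^+$. By symmetry we consider $\gamma^\circ f$.

- *Margin models.* If $\eta=\gamma h$, then $P[\gamma\mathbf 1_D]\le L_\eta(f)+L_\eta(g)\le t$. So $\gamma^\circ$ dominates the average of $\gamma$ over the partition $\{D,D^c\}$.
- *Agnostic noise.* We have $\rho\le\mathrm{er}_\eta(f)+\mathrm{er}_\eta(g)\le2\nu+t$. The new error of $f$ is $(\rho-t)/2\le\nu$.
- *Diameter condition.* We have $\rho\le\mu t^{1/\kappa}$. A classifier with new excess error at most $u$ has distance from $f$ at most
$$\rho\min(1,u/t)+\min(1,u)\le2\mu u^{1/\kappa}.$$
So $\gamma^\circ f\in\mathrm{DM}(4\mu,\kappa)$. ∎

A *match* between $f$ and $g$ queries $j$ fresh points from the density
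$$\frac{\mathbf 1(f\ne g)+\tau}{\rho(f,g)+\tau}\le\frac2\tau.$$
The classifier with fewer mistakes wins, and ties are broken arbitrarily. A *knockout* on $2^i$ classifiers plays $i$ rounds of matches.

**Lemma 12.** Suppose $u=\mathrm{er}_\eta+\text{constant}$ is positive on the entrants, and all pairs of entrants satisfy $\rho(f,g)+\tau\le R(u(f)+u(g))$. Let $0<\xi\le1$ and $j\ge72i^2R^2\xi^{-2}\log(2^i/\delta)$. With probability at least $1-\delta$, the champion has $u\le(1+\xi)\min u$.

*Proof.* Put $\zeta=\xi/(6iR)$. The difference of the two mistake indicators has mean
$$\frac{(1+\tau)(\mathrm{er}_\eta(f)-\mathrm{er}_\eta(g))}{\rho(f,g)+\tau}.$$
By Hoeffding's inequality and a union bound, with probability at least $1-\delta$, every winner $f$ and its opponent $g$ satisfy
$$u(f)-u(g)\le\zeta(\rho(f,g)+\tau)\le\zeta R(u(f)+u(g)).$$
So each round increases the minimum of $u$ by a factor at most $e^{3\zeta R}$. Finally, $e^{3i\zeta R}\le1+\xi$. ∎

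### Proof of Theorem 1(b)

We may assume $\varepsilon\le1$. Let $\mathcal N\subseteq H$ be an $r$-cover in the distance $\rho$, with $r=\tau/(12n)$. By Haussler's bound [Ha95], we can take $\log|\mathcal N|\le Cd\ell$.

The learner schedules $Q\le C\ell^3$ runs of Lemma 9, listed below. Each has $T=\lfloor n/(2Q)\rfloor$ queries. Put $s=n/(C_1d\ell^8)$ for a large constant $C_1$. If $s\le1$, output any hypothesis. Otherwise the number $s'$ of Lemma 10 satisfies $T\ge64s'\log(e|\mathcal N|)$.

For each $\varepsilon'\in\{\tau,2\tau,4\tau,\dots\}\cap[\tau,2]$, form the following families $(K_c)$. Skip any family with no admissible parameter.

1. Let $K_c=\{\gamma c:\gamma\in\Gamma^*\}$, with $\Gamma^*$ defined in Lemma 10 for $s$ and $\varepsilon'$.

2. Let $K_c$ be the union of
$$K_c(\nu)=\{\eta:L_\eta(c)\le\tau,\ \mathrm{er}_\eta(c)\le\nu\}$$
over all $\nu$ with $S^p(\mathrm{AG}(\nu),\varepsilon')<s$.

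3. For each $\mu_0\in\{1,2,4,\dots\}\cap[1,2/\tau]$, let $K_c$ be the union of
$$K_c(\mu_0,\kappa)=\big\{\eta:L_\eta(c)\le\tau,\ \ \rho(g,c)\le\mu_0(\mathrm{er}_\eta(g)-\mathrm{er}_\eta(c)+2\tau)^{1/\kappa}\ \ \forall g\in H\big\}$$
over all $\kappa$ with $S^p(\mathrm{DM}(6\mu_0,\kappa),\varepsilon')<s$.

The sets in items 2 and 3 are convex and increase with $\nu$ or $\kappa$. For the latter, note that a constraint whose base exceeds $1$ is vacuous. Also $K_c(\nu)\subseteq\mathrm{AG}(\nu)$, and the triangle inequality gives $K_c(\mu_0,\kappa)\subseteq\mathrm{DM}(6\mu_0,\kappa)$. So each union is convex, and each committee on such a family lies in a single model of index less than $s$.

Together with Lemma 10, this shows that every family satisfies the hypotheses of Lemma 9, with proper outputs, quietness $s'$ and accuracy $100\varepsilon'$. Run each family $\lceil4\log(2/\delta)\rceil$ times. Let $\bar p$ be the average of all returned distributions. If every family was skipped, output any hypothesis.

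Now let $\eta\in M$ satisfy the hypothesis of the theorem, so that $s>5S(M^+,\varepsilon)$. Choose $\varepsilon'\in[\varepsilon,2\varepsilon)$ from the grid. We check that $\eta$ is within $L^1$ distance $\tau/(2T)$ of one of the families.

- If $\eta=\gamma h\in\mathrm{MG}(\psi)$, Theorem 2 gives $\gamma\in\Gamma^*$. Replacing $h$ by a nearest $c\in\mathcal N$ moves $\eta$ by at most $2r$.
- If $\eta\in\mathrm{AG}(\nu)$, some $c\in\mathcal N$ has $L_\eta(c)\le2r$. By Lemma 8(i), $\eta$ is within $4r$ of $K_c(\nu)$.
- If $\eta\in\mathrm{DM}(\mu,\kappa)$, we may assume $\mu\le1/\tau$, since the condition is vacuous from that value on. Choose $\mu_0\in[\mu,2\mu)$ and $c\in\mathcal N$ with $L_\eta(c)\le\tau$. Applying the diameter condition at level $L_\eta(g)+\tau$ shows that $\eta\in K_c(\mu_0,\kappa)$.

Put $\varepsilon_1=400\varepsilon'$. With probability at least $1-\delta/2$, one of the corresponding runs succeeds. Then
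$$\mathbb E_{f\sim\bar p}(\varepsilon_1-L_\eta(f))_+\ge\frac{\varepsilon_1}{64Q}.\tag{7}$$
Since $L_\eta\ge0$ on $H$, it follows that $\bar p(L_\eta\le\varepsilon_1)\ge1/(64Q)$.

Draw $2^i$ candidates from $\bar p$, where $2^i$ is the least power of two above $64Q\log(4/\delta)$. With probability at least $1-\delta/4$, one has $L_\eta\le\varepsilon_1$. Spend the remaining labels on a knockout.

By Lemma 11, Lemma 12 applies with $u=L_\eta+2\varepsilon$, $R^2=3S(M^+,\varepsilon)$, $\xi=1$ and failure probability $\delta/4$. It requires at most $C\ell^7S(M^+,\varepsilon)$ labels, and the champion has $L_\eta\le2\varepsilon_1+2\varepsilon$.

Every query is drawn from a density at most $2/\tau$. Rejection sampling gives the stated unlabeled cost. ∎

### Proof of Theorem 1(c)

Use only family 2, with improper outputs and with $S^i$ in its definition. We again obtain (7). Excess errors can now be negative, so good candidates may be rare. However, rare candidates must then be correspondingly better, and so easier to recognize.

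The variable $W=(\varepsilon_1-L_\eta(f))_+$ is at most $\nu+\varepsilon_1$. Values below $\varepsilon_1/(128Q)$ contribute at most half of the bound in (7). A dyadic decomposition therefore gives $b\in[\varepsilon_1/(128Q),\,\nu+\varepsilon_1]$ with
$$\bar p(W\ge b)\ge\frac{\varepsilon_1}{CQ\ell\, b}.$$

For each $i\geq1$ with $2^i\le n$, run a knockout on $2^i$ draws from $\bar p$. Then run a final knockout on the champions, padding with duplicates. Divide the remaining labels equally among these $O(\ell)$ knockouts.

Lemma 12 applies with $u=\mathrm{er}_\eta+\varepsilon_1$ and $R=1$, because $\rho(f,g)\le\mathrm{er}_\eta(f)+\mathrm{er}_\eta(g)$. With probability at least $1-\delta/6$, a list of size of order $Q\ell^2b/\varepsilon_1$ contains a candidate with $L_\eta\le\varepsilon_1-b$. Taking $\xi=b/(\nu+2\varepsilon_1)$, its champion has $L_\eta\le\varepsilon_1$ with probability at least $1-\delta/6$. This requires at most
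$$\frac{CQ\ell^5(\nu+2\varepsilon_1)^2}{\varepsilon_1b}\le C\ell^C(1+\nu^2/\varepsilon^2)$$
labels. The final knockout, analyzed with $\xi=\varepsilon_1/(\nu+2\varepsilon_1)$, returns $L_\eta\le2\varepsilon_1$ with the same bounds on cost and failure probability.

For the last assertion, we may assume $\nu>3\varepsilon$. If $\rho(f,g)\in[\nu,2\nu]$, use the committee of Lemma 11 with $\beta=3\varepsilon/\rho(f,g)$. It lies in $\mathrm{AG}(\nu)$ and gives $S^i\ge\nu^2/(27\varepsilon^2)$. ∎

### Proof of Theorem 4

A greedy maximal packing serves as $\mathcal N$. Use only family 2. It remains to compute a mixed action satisfying (3) in each round. Below, $s$ denotes the parameter passed to Lemma 9.

For a fixed $\nu$, the set $\Theta$ built from the sets $K_c(\nu)$ is a polytope with polynomially many variables and constraints. Run projected subgradient descent on $\Theta$. At each iterate, evaluate the actions in Step 1 of Lemma 9, enumerating $f\in H$. If none has average payoff at least $1/(10s)$, reject $\nu$. Otherwise take a descent step against one that does.

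The diameter of $\Theta$ and the subgradients are polynomially bounded, since $\lambda(c)\ge2^{-T}/|\mathcal N|$. The average regret after $K$ steps is at most a constant times their product divided by $\sqrt K$ [Z03]. So after polynomially many steps, the uniform mixture of the chosen actions satisfies (3). The gaps between $1/8$, $1/10$ and $1/16$ absorb rounding errors.

Do this for every multiple $\nu$ of $r$ in $[0,1]$, and use the largest value not rejected. If all are rejected, act arbitrarily. Under the theorem's hypothesis, (2) shows that the true parameter, rounded down to the grid, is never rejected. Since the sets are nested, the chosen mixture is valid for that parameter. By Lemma 8(i), the true $\eta$ is within $6r\le\tau/(2T)$ of the corresponding set. The rest of the proof is unchanged. ∎

## 7. Unknown marginal: proof of Theorem 3

Draw $m'$ unlabeled points, and let $\hat P$ be the uniform distribution on their indices. Run the learner of Theorem 1(b) on $\hat P$.

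Each query selects any given index with probability at most $2/(\tau m')$. So an index is repeated with probability at most $n^2/(\tau m')$, which is at most $\delta$ for large $m'$. Until a repetition, the run is exactly a run on $(\hat P,\eta)$. We bound the index under $\hat P$ by simulating the optimal learner for $P$.

**A coupling.** Put $\xi=(\tau/100)^2$. Partition $\mathcal X$ according to the values of a $\xi$-cover of $H$ and the value of $\lfloor\eta/\xi\rfloor$. For fixed $d$, the number of cells is polynomial in $1/\xi$, by Sauer's lemma and the standard bound $2^{d+1}$ on the dual VC dimension.

For $m'$ polynomial in $n/(\tau\delta)$, the following two statements hold with probability at least $1-\delta$:

- The cell probabilities under $P$ and $\hat P$ are within $\xi$ in total variation.
- All distances between members of $H$ agree within $\xi$, by the VC uniform convergence theorem.

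On this event, couple $X\sim P$ and $\hat X\sim\hat P$ to lie in the same cell with probability at least $1-\xi$. Then
$$\Pr(g(X)\ne g(\hat X))\le4\xi\quad(g\in H),\qquad \mathbb E|\eta(X)-\eta(\hat X)|\le3\xi.\tag{8}$$
So the errors of members of $H$ under $(P,\eta)$ and $(\hat P,\eta)$ differ by at most $6\xi$. According to the type of $M$, it follows that under $\hat P$ the function $\eta$ belongs to
$$\hat M=\mathrm{MG}(\psi+3\xi),\qquad \mathrm{AG}(\nu+6\xi),\qquad\text{or}\qquad \mathrm{DM}(3\mu,\kappa).$$

**Transferring instances back.** Given any $\hat\eta\in\hat M^+$, define $\eta'(x)=\mathbb E[\hat\eta(\hat X)\mid X=x]$. By (8), the errors of members of $H$ under $(P,\eta')$ and $(\hat P,\hat\eta)$ differ by at most $4\xi$. We claim that $\eta'$ is within $L^1$ distance $\tau/10$ of some $\eta''\in M^{++}$.

- For the diameter condition, $\eta'\in\mathrm{DM}(73\mu,\kappa)\subseteq M^{++}$.
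- For agnostic noise, $\eta'\in\mathrm{AG}(\nu+10\xi)$, and Lemma 8(i) applies.
- For $\hat\eta=\hat\gamma h$, put $\gamma'=\mathbb E[\hat\gamma(\hat X)\mid X]$. Jensen's inequality gives $\gamma'\in\Gamma_{\psi+3\xi}$, and (8) gives $P|\eta'-\gamma'h|\le8\xi$. Lemma 8(ii) then gives distance at most $8\xi+2\sqrt{3\xi}\le\tau/10$.

**Simulation.** Take a learner attaining $\Lambda_m(M^{++},\varepsilon)$ under $P$. Given a pool $\hat X_1,\dots,\hat X_m$ from $\hat P$, draw $X_i$ from the coupling and answer a query to $X_i$ with the label of $\hat X_i$.

The learner sees independent examples from $(P,\eta')$. Their joint law is within $m\tau/20\le1/400$, in total variation, of the law under $(P,\eta'')$. So with probability at least $0.74$, its output has $L_{\eta'}(f)\le\varepsilon+\tau/10$.

If $f\in H$, its excess error under $(\hat P,\hat\eta)$ is at most $2\varepsilon$. In a margin model $f$ may be improper. In that case, the randomized classifier that maps $\hat X$ to $f(X)$ through the coupling has excess error at most $2\varepsilon$. Rounding it to its more likely label at most doubles its disagreement with the Bayes classifier at each point. This gives excess error at most $4\varepsilon$.

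The proof of Theorem 1(a), which needs only success probability $0.7$, now gives
$$S_{\hat P}(\hat M^+,4\varepsilon)\le1+500\Lambda_m(M^{++},\varepsilon).$$
By Theorem 1(b), our learner has excess error $C\varepsilon$ under $\hat P$. By (8), the same holds under $P$. Rescale $\delta$ to finish. ∎

## 8. Proofs of the corollaries

### Corollary 5

We show that for every marginal, every $\nu\le1$ and $30\tau\le\varepsilon\le1$,
$$S^p(\mathrm{AG}(\nu),\varepsilon)\le C(\nu^2/\varepsilon^2+1/\varepsilon).\tag{9}$$
Applying (9) to $\hat P$ in Section 7, with $\tau=1/(30n)$, proves the corollary.

Let $\Pi$ be $s$-quiet and $\varepsilon$-divided, with $s\ge1$. Attach to each member $\eta$ a hypothesis $h$ with $L_\eta(h)\le\tau$. For two independent members put
$$b=\mathbb EL_\eta(h'),\qquad q(x)=\Pr(h(x)\ne h'(x)),\qquad \bar\vartheta=\mathbb E\vartheta.$$
Since $\Pi$ is divided, $b\ge\varepsilon/2$. Since $h$ and $h'$ have the same law,
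$$b\le\tau+\tfrac12P\,\mathbb E[(\eta-\sin\bar\vartheta)(h-h')].$$
Taylor's theorem gives $|\eta-\sin\bar\vartheta|\le|\vartheta-\bar\vartheta|\cos\bar\vartheta+(\vartheta-\bar\vartheta)^2/2$. With $E=\{v_\Pi>1/s\}$, we obtain
$$b\le3\tau+\frac1{2s}+P\big[\mathbf 1_{E^c}\cos\bar\vartheta\,\sqrt{q/s}\big].$$

Each member satisfies $P[\cos^2\vartheta]\le2P[1-|\eta|]\le4\nu$. Hence $P[\mathbf 1_{E^c}\cos^2\bar\vartheta]\le8\nu+2/s$. Also,
$$Pq\le\mathbb E[\mathrm{er}_\eta(h)+\mathrm{er}_\eta(h')]\le2\nu+\tau+b.$$
By Cauchy–Schwarz,
$$b\le3\tau+\frac1{2s}+\sqrt{(8\nu+2/s)(2\nu+\tau+b)/s}.$$
Thus $b\le7\tau+C(\nu/\sqrt s+1/s)$. Together with $b\ge\varepsilon/2$, this proves (9). ∎

### Corollary 6

Take an $s$-quiet, $2\varepsilon$-divided committee, and let $E=\{v_\Pi>1/s\}$.

For AG and DM, set every member to zero on $E$. Excess errors change by at most $\tau$. The new committee lies in the stated larger model, is $\varepsilon$-divided, and has variance at most $1/s$ everywhere.

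For TN, replace each member $\gamma h$ by $\varepsilon h$ on $E$. This increases $P[(t-\gamma)_+]$ by at most $\tau(t-\varepsilon)_+\le t^{\kappa/(\kappa-1)}$, and the committee is again $\varepsilon$-divided. Its variance is at most $\max(1/s,3\varepsilon^2)$ everywhere. By (9) with $\nu=1$, this is at most $C/s$.

Now apply the remark at the end of Section 3. ∎

### Corollary 7

Implicit constants here depend on $k,a,\kappa$. A cap of height $y\le1$ in the unit ball has mass of order $y^{(k+1)/2}$.

**Lower bound.** Choose $K\asymp y^{-(k-1)/2}$ disjoint caps of small height $y$. Their union $U$ has mass of order $y$. Put $\gamma=P(U)^{\kappa-1}$ on $U$ and $\gamma=1$ elsewhere. Then $P[(t-\gamma)_+]\le t^{\kappa/(\kappa-1)}$.

Take the uniform committee on the functions $\gamma h$, where $h$ is positive on exactly one of these caps. Pairwise $\rho_\gamma$-distances are of order $y^{(k+2\kappa-1)/2}$. The variance is everywhere $O(y^{2\kappa-2}/K)=O(y^{(k+4\kappa-5)/2})$. Choose $y$ to be a large constant times $\varepsilon^{2/(k+2\kappa-1)}$, so that the committee is $\varepsilon$-divided, and apply Section 3.

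**Upper bound.** Put $I=\lceil\log_2(1/\varepsilon)\rceil$ and $\tau=\varepsilon/(8I)$. By Theorems 1(b) and 2, it suffices to bound $\sigma$. Let $\gamma,\lambda,s$ be as in its definition.

Let $\omega(t)$ be the largest $\lambda$-mass of a $\rho_\gamma$-ball of radius $t$ centered in $H$. Since $\omega(\varepsilon)\le1/2$ and $\omega(1)=1$, some $t\in[\varepsilon,1]$ satisfies
$$\omega(2t)\ge\max\{\omega(t),1/2\}+1/(2I).$$
Let $B$ be the set of support points in a maximizing ball of radius $2t$, with center $h$. Put $D=\bigcup_{g\in B}\{g\ne h\}$.

For each $g\in B$, the members of $B$ farther than $t$ from $g$ have mass at least $1/(2I)$. Therefore
$$\frac t{4I}\le P[\gamma q_\lambda\mathbf 1_D]\le\tau+\frac1sP[\gamma^{-1}\mathbf 1_D].$$
The noise condition gives $P(\gamma\le u)\lesssim u^{1/(\kappa-1)}$. Since $\kappa<2$, integrating this tail bound gives $P[\gamma^{-1}\mathbf 1_D]\lesssim P(D)^{2-\kappa}$. Hence
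$$s\lesssim I\,P(D)^{2-\kappa}/t.\tag{10}$$

Put $z=t^{2/(k+2\kappa-1)}$. By (10), it remains to show $P(D)\lesssim z$, and we may assume $z$ is small. The set $Z=\{\gamma\le z^{\kappa-1}\}$ has mass $O(z)$, and each $g\in B$ satisfies
$$P(\{g\ne h\}\setminus Z)\le2z^{(k+1)/2}.\tag{11}$$
In particular, $\rho(g,h)\lesssim z$. Let $A_h$ be the smaller side of $h$, a cap of height $y$ and mass $v$. Let $K_0$ be a large constant.

*Case 1: $v\ge K_0z$.* After a rotation, write points as $(\sqrt y\,x',\,1-y+yx_k)$. In the coordinates $(x',x_k)$, the unit ball becomes
$$\Omega=\{|x'|^2\le2(1-x_k)-y(1-x_k)^2\}.$$
This body contains the ball of radius $1/2$ about the origin, and the boundary of $h$ is $\{x_k=0\}$.

Each $g\in B$ differs from $h$ on a subset of $\Omega$ of volume $O(z/v)$. For large $K_0$, considering the inner ball shows that $g$ has the same orientation as $h$ and a boundary $x_k=\langle p,x'\rangle+p_0$ with $|p|+|p_0|\lesssim z/v$.

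So on $D$ we have $|x_k|\lesssim(z/v)(1+|x'|)$. Together with $|x'|^2\le2(1-x_k)$, this gives $|x'|\le3$. Thus $D$ has volume $O(z/v)$ in the new coordinates, and $P(D)\lesssim z$.

*Case 2: $v<K_0z$.* For small $z$, each $g\in B$ has a cap $A_g$ with $\{g\ne h\}=A_g\triangle A_h$. The set $Z'=Z\cup A_h$ has mass $O(z)$.

Caps of mass at most $4z^{(k+1)/2}$ have height $O(z)$, so their union lies in a shell of mass $O(z)$. By (11), every other $A_g$ has at least half its mass in $Z'$. Select disjoint caps among these greedily, in decreasing order of height. The selected caps have total mass at most $2P(Z')$.

A cap of height $y'$ lies within distance $\sqrt{2y'}$ of its pole. It follows that any cap of height at most $y'$ meeting it lies in the cap with the same pole and height $10y'$. So these enlargements of the selected caps cover all the remaining $A_g$, and their total mass is $O(P(Z'))$. Again $P(D)\lesssim z$. ∎

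## 9. What remains open

The factor $d$ cannot be removed from Theorem 1. For all classifiers on $d$ equally likely points, with no noise, $\varepsilon=1/10$ and $\tau<1/d$, the index is bounded while $\Omega(d)$ labels are necessary. A characterization that is sharp in $d$, or sharp for nonparametric classes, needs a finer quantity.

For the diameter condition we treat proper learners, impose the condition down to resolution $\tau$, and lose a constant factor in $\mu$. For improper agnostic learning, the term $\nu^2/\varepsilon^2$ is matched by the lower bound only under the distance assumption in Theorem 1(c). Finally, Theorem 4 is polynomial in the size of the class. We do not know whether similar guarantees are possible using only an empirical risk minimization oracle.
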